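\documentclass[11pt]{amsart}
\usepackage{amssymb, eucal}
\usepackage[all]{xy}
\usepackage{enumerate}
\newenvironment{tfae}{\begin{enumerate}[\rm (i)]}{\end{enumerate}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\VCat}{V\text{-}\mathbf{Cat}}
\newcommand{\VGrp}{V\text{-}\mathbf{Grp}}
\newcommand{\WGrp}{W\text{-}\mathbf{Grp}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\two}{\mathbf{2}}

\begin{document}
\title{On the protomodular objects among $V$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Clementino and Montoli: when $V$ is a frame, the protomodular, the Mal'tsev and the strongly unital objects in the category of $V$-groups are all exactly the symmetric $V$-groups. Symmetry is read off from one explicit structure on the square of the group, defined using the implication of the frame. In particular, a $V$-group is a protomodular object as soon as its diagonal point is strong.
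\end{abstract}
\maketitle

\section{Introduction}

In \cite{CM}, Clementino and Montoli studied groups carrying a compatible $V$-category structure, for a quantale $V$. When $V$ is a frame, these $V$-groups include preordered groups and generalized ultrametric groups. Their main result \cite[Theorem 6.5]{CM} says that, in this case, the protomodular, Mal'tsev and strongly unital objects of \cite{MRV} all coincide with the symmetric $V$-groups, that is, with the internal groups in $\VCat$. It extends the corresponding theorem for preordered groups \cite{CMFM}.

The substantial step is to prove that a strongly unital $V$-group $Y$ is symmetric. In \cite{CM} the diagonal point of $Y$ is pulled back to a cyclic subgroup, a structure on the pullback is generated by taking joins over all finite decompositions of an element, and one of these joins is estimated. The later proof for right-preordered groups \cite[Theorem 3.4]{CMright} uses the same pullback, an analysis of words in a generated submonoid, and a lemma on cancellative monoids. In both papers the passage from Mal'tsev to strongly unital objects rests on the regularity of the category, through \cite[Proposition 6.3]{MRV}.

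The purpose of this note is to replace these constructions by a formula. If $Y$ is a preordered group, consider the pairs $(y,z)$ of positive elements such that
\[ y\leq 0\ \Longrightarrow\ z\leq 0. \]
They form a positive cone on $Y\times Y$, because a sum of two positive elements can be negative only if both of them are. For positive $y$, this cone contains $(y,0)$ and $(y,y)$, but it contains $(0,y)$ only if $y\leq 0$. So the diagonal point can be strong only if the preorder is symmetric. Reading the implication in $V$, we obtain a proof for every frame. It needs no pullback and no generated structure. It also makes invariance under conjugation evident, whereas the structure used in \cite{CM} can fail to have this property when $Y$ is not abelian (Remark \ref{r:compare}).

We first describe $V$-groups by their cones. We then prove the two formal implications of the theorem using only finite limits, so that neither the quotients nor the regularity of $\VGrp$ have to be studied. Next come the construction above, which is the new ingredient, and the theorem. The last section, which the proof does not use, completes the comparison with \cite{CM}. All numbers and comments concerning \cite{CM} refer to its arXiv version.

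\section{$V$-groups and their cones}

Let $V$ be a frame, with top element $\top$, regarded as a quantale with $\otimes=\wedge$. Its implication $\hom$ is characterized by
\[ u\wedge v\leq w\iff u\leq\hom(v,w). \]
A \emph{$V$-category} \cite{Law} is a set $X$ with a map $a\colon X\times X\to V$ such that $a(x,x)=\top$ and $a(x,y)\wedge a(y,z)\leq a(x,z)$. It is \emph{symmetric} if $a(x,y)=a(y,x)$ for all $x,y$. A \emph{$V$-functor} $f\colon(X,a)\to(Y,b)$ is a map with $a(x,x')\leq b(f(x),f(x'))$. In the resulting category $\VCat$, the product of $(X,a)$ and $(Y,b)$ has the structure $a(x,x')\wedge b(y,y')$.

A \emph{$V$-group} is a group $X$, written additively but possibly non-abelian, with a $V$-category structure for which $+\colon X\times X\to X$ is a $V$-functor. Thus a pointwise sum of $V$-functors into a $V$-group is a $V$-functor. The morphisms of $\VGrp$ are the homomorphisms which are $V$-functors. The trivial group is a zero object, products are formed as above, and equalizers are subgroups with the restricted structure. So $\VGrp$ is pointed and finitely complete. Since a monomorphism has trivial kernel, the monomorphisms are the injective morphisms.

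\begin{definition}
A \emph{cone} on a group $X$ is a map $|\cdot|\colon X\to V$ such that, for all $x,y\in X$,
\[ \text{(C1)}\ \ |0|=\top,\qquad \text{(C2)}\ \ |x|\wedge|y|\leq|x+y|,\qquad \text{(C3)}\ \ |y+x-y|=|x|. \]
\end{definition}

For $V=\two=\{\bot,\top\}$, the next lemma is the classical description of a preordered group by its positive elements (compare \cite[Section 3]{CM}).

\begin{lemma}\label{l:cones}
The formulas $|x|=a(0,x)$ and $a(x,y)=|y-x|$ give a bijection between the $V$-group structures and the cones on a group $X$.
\end{lemma}

\begin{proof}
In a $V$-group, left and right translations are $V$-functors, and so are their inverses; hence they preserve $a$. This gives $a(x,y)=|y-x|$ and (C3), while (C1) and (C2) are instances of the axioms. Conversely, given a cone, $a(x,y)=|y-x|$ is a $V$-group structure by (C1)--(C3) and the identities
\[ z-x=(z-y)+(y-x),\qquad (y+y')-(x+x')=(y-x)+\bigl(x+(y'-x')-x\bigr).\qedhere \]
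\end{proof}

It follows that a homomorphism $f$ is a $V$-functor exactly when $|x|\leq|f(x)|$ for all $x$, that the cone of a product is $|x|\wedge|y|$, and that a $V$-group is symmetric exactly when $|x|=|{-x}|$ for all $x$.

\section{Strong points}

In this section $\C$ is any pointed, finitely complete category. Two morphisms with a common codomain are \emph{jointly strongly epimorphic} if every monomorphism through which both factor is invertible. A \emph{point} over $Y$ is a pair $(f\colon X\to Y,\ s\colon Y\to X)$ with $fs=1$. It is \emph{strong} if the kernel of $f$ and the section $s$ are jointly strongly epimorphic, and \emph{stably strong} if all its pullbacks are strong.

The \emph{diagonal point} of $Y$ is $(\pi_2\colon Y\times Y\to Y,\ \langle1,1\rangle)$. Its pullback along $h\colon Z\to Y$, displayed with its kernel, is
\begin{equation}\label{eq:diag}
\xymatrix{Y\ar[r]^-{\langle 1,0\rangle}&Y\times Z\ar@<-2pt>[r]_-{\pi_2}&Z.\ar@<-2pt>[l]_-{\langle h,1\rangle}}
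\end{equation}

\begin{definition}[\cite{MRV}]\label{d:objects}
We call $Y\in\C$
\begin{enumerate}
\item a \emph{protomodular object} if all points over $Y$ are stably strong;
\item a \emph{Mal'tsev object} if, for any two points $(f\colon X\to Y,\,s)$ and $(g\colon Z\to Y,\,t)$, the sections
\[ \xymatrix@C=3em{X\ar[r]^-{\langle 1,tf\rangle}&X\times_YZ&Z\ar[l]_-{\langle sg,1\rangle}} \]
are jointly strongly epimorphic;
\item a \emph{strongly unital object} if its diagonal point is stably strong.
\end{enumerate}
\end{definition}

The first assertion below is \cite[Proposition 7.2]{MRV}, and the second is \cite[Proposition 6.3]{MRV} without the assumption of regularity. The arguments are objectwise versions of familiar ones for Mal'tsev categories (see \cite{Bourn96, BB}).

\begin{lemma}\label{l:formal}
Protomodular objects are Mal'tsev objects, and Mal'tsev objects are strongly unital.
\end{lemma}

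\begin{proof}
Let $Y$ be protomodular. In Definition \ref{d:objects}(2), the point $(\pi_Z,\langle sg,1\rangle)$ is a pullback of $(f,s)$, hence strong. Its kernel $\langle\ker f,0\rangle$ factors through $\langle1,tf\rangle$, so the two sections are jointly strongly epimorphic.

Now let $Y$ be a Mal'tsev object. In \eqref{eq:diag}, suppose that $\langle1,0\rangle=mt$ and $\langle h,1\rangle=mr$ for a monomorphism $m=\langle m_1,m_2\rangle\colon M\to Y\times Z$. The pullback of the diagonal point and the point $(m_1,t)$ is $Y\times M$, with sections $1\times t$ and $\langle m_1,1\rangle$. Their composites with $q=1\times m_2\colon Y\times M\to Y\times Z$ are $mt\pi_1$ and $m$. So both sections factor through the pullback of $m$ along $q$, which is therefore invertible; that is, $q$ factors through $m$. Since $q(1\times r)=1$, the monomorphism $m$ is a split epimorphism, hence invertible.
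\end{proof}

\section{Symmetric $V$-groups}

\begin{prop}\label{p:key}
If the diagonal point of a $V$-group $Y$ is strong, then $Y$ is symmetric.
\end{prop}

\begin{proof}
We claim that
\begin{equation}\label{eq:cone}
\|(y,z)\|=|y|\wedge|z|\wedge\hom(|{-y}|,|{-z}|)
\end{equation}
is a cone on the group $Y\times Y$. Each of $|y|$, $|z|$, $|{-y}|$, $|{-z}|$ equals $\top$ at $(0,0)$ and is invariant under conjugation, which gives (C1) and (C3). For (C2), put
\[ u=\|(y,z)\|\wedge\|(y',z')\|,\qquad v=u\wedge|{-(y+y')}|. \]
Clearly $u\leq|y+y'|\wedge|z+z'|$, so by the definition of $\hom$ we only need $v\leq|{-(z+z')}|$. From
\[ -y=y'-(y+y')\qquad\text{and}\qquad -y'=-(y+y')+y \]
we get $v\leq|{-y}|$ and $v\leq|{-y'}|$. As $v$ is also below $\hom(|{-y}|,|{-z}|)$ and $\hom(|{-y'}|,|{-z'}|)$, it follows that $v\leq|{-z'}|\wedge|{-z}|\leq|{-(z+z')}|$. This proves the claim.

Let $R$ be the $V$-group defined by \eqref{eq:cone}. The identity map $R\to Y\times Y$ is a monomorphism in $\VGrp$. Both $\langle1,0\rangle$ and $\langle1,1\rangle$ factor through it, because $\|(y,0)\|=|y|=\|(y,y)\|$. Hence it is an isomorphism, and so
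\[ |z|=\|(0,z)\|=|z|\wedge|{-z}| \]
for every $z\in Y$. Applying this also to $-z$, we obtain $|z|=|{-z}|$.
\end{proof}

The equivalence of the first five conditions below is \cite[Theorem 6.5]{CM}.

\begin{theorem}\label{t:main}
Let $V$ be a frame and $(Y,b)$ a $V$-group. The following are equivalent:
\begin{tfae}
\item $Y$ is a protomodular object of $\VGrp$;
\item $Y$ is a Mal'tsev object of $\VGrp$;
\item $Y$ is a strongly unital object of $\VGrp$;
\item $Y$ is symmetric;
\item $Y$ is an internal group in $\VCat$;
\item the diagonal point of $Y$ is strong.
\end{tfae}
\end{theorem}

\begin{proof}
Lemma \ref{l:formal} gives (i)$\implies$(ii)$\implies$(iii), the implication (iii)$\implies$(vi) is trivial, and (vi)$\implies$(iv) is Proposition \ref{p:key}.

(iv)$\implies$(v): translating by $y'$ on the left and by $y$ on the right, we find $b(-y,-y')=b(y',y)=b(y,y')$. So the inversion of $Y$ is a $V$-functor.

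(v)$\implies$(i): as in \cite{CM}, we use the usual decomposition of an element in a split extension of groups. Let $(f\colon X\to Y,\,s)$ be a point, with kernel $N\subseteq X$. Its pullback $P=Z\times_YX$ along $h\colon Z\to Y$ has kernel $n\colon N\to P$, $n(x)=(0,x)$, and section $t(z)=(z,sh(z))$. By (v), the map
\[ q\colon P\to N,\qquad q(z,x)=x+s(-f(x)), \]
is a $V$-functor, and $(z,x)=nq(z,x)+t(z)$. Suppose that $n=mn'$ and $t=mt'$ for a monomorphism $m$. Then $r(z,x)=n'q(z,x)+t'(z)$ is a $V$-functor with $mr=1_P$. Thus the injective homomorphism $m$ is bijective and its inverse is a $V$-functor, so $m$ is an isomorphism in $\VGrp$.
\end{proof}

A pointed, finitely complete category is \emph{protomodular} when all its points are strong (see \cite{BB}). We thus also recover the following result of \cite{CM}.

\begin{corollary}
For a frame $V$, the symmetric $V$-groups form a protomodular category.
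\end{corollary}

\begin{proof}
They form a full subcategory of $\VGrp$ closed under finite limits, so the inclusion preserves kernels and monomorphisms. By the theorem, all their points are strong.
\end{proof}

\section{Further remarks}

\begin{remark}
By condition (vi), $Y$ is a protomodular object as soon as all points over it are strong, with no stability required. For monoids, the analogous fact is due to Garc\'{\i}a-Mart\'{\i}nez \cite{GM}, who thereby simplified the characterization of groups in \cite{MRV}.
\end{remark}

\begin{remark}\label{r:compare}
For a frame $V$, the proof of \cite[Proposition 6.4]{CM} chooses $x\in Y$ with $|x|\not\leq|{-x}|$ and uses, on $Y\times\langle x\rangle$, the closure under (C2) of
\[ \gamma(y,z)=b(z,y)\wedge b(0,z). \]
Since addition is a $V$-functor, $\gamma$ already satisfies (C2), so this closure is $\gamma$ itself. When $Y$ is abelian, $\gamma$ is a cone and serves the same purpose as \eqref{eq:cone}. In general it does not satisfy (C3). Take $V=\two$, and let $Y$ be the group of increasing affine bijections of the real line, ordered pointwise. Let $x(\xi)=\xi+1$. Conjugating $x$ by $\xi\mapsto\xi/2$ gives $x'(\xi)=\xi+1/2$. Then $(x,x)$ and $(x',x)$ are conjugate in $Y\times\langle x\rangle$, but $\gamma(x,x)=\top$ and $\gamma(x',x)=\bot$.

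So that construction does not always produce a $V$-group, and Proposition \ref{p:key} repairs this step as well as shortening it. The need for invariance under translations on both sides in \cite[Proposition 3.1]{CM}, which the step invokes, was pointed out by its authors in \cite[Section 5]{CMright}.
\end{remark}

\begin{remark}
The auxiliary result \cite[Proposition 6.4]{CM} is stated for commutative quantales $V$ with unit $\top$, where $\otimes$ replaces $\wedge$ in the axioms of a $V$-group but not in the product. It asserts that $|y|=|{-y}|\otimes|y|$ in every strongly unital $V$-group $Y$. This too follows from Proposition \ref{p:key}.

Indeed, take $Z=Y$ and $h=0$ in \eqref{eq:diag}. As in \cite[Proposition 6.1]{CM}, both $\langle1,0\rangle$ and $\langle0,1\rangle$ factor through the identity map $(Y\times Y,b\otimes b)\to(Y\times Y,b\wedge b)$, which is therefore an isomorphism. In particular, $b$ takes its values in $W=\{u\in V\mid u\otimes u=u\}$. This set contains $\top$ and is closed under joins and $\otimes$. Its meet is $\otimes$, since $w\leq u,v$ in $W$ gives $w=w\otimes w\leq u\otimes v$; hence $W$ is a frame. Now $Y$ and its square lie in the full subcategory $\WGrp$, whose monomorphisms are injective, so the diagonal point of $Y$ is strong there too. By Proposition \ref{p:key}, $Y$ is symmetric, and $|{-y}|\otimes|y|=|y|\otimes|y|=|y|$.
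\end{remark}

\end{document}
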